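\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\Delta_{\Gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A sharp criterion for symmetry breaking]
{A sharp criterion for symmetry breaking in a bulk--surface reaction--diffusion model with general cell shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

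\begin{abstract}
The GTPase cycle can be modeled by two reaction--diffusion equations on the cell membrane that exchange mass with a diffusion equation in the cytosol. For a spherical cell R\"atz and R\"oger gave a condition for the instability of homogeneous states, and showed its necessity for equal lateral diffusion constants. We study cells of arbitrary shape with finite cytosolic diffusion. Under explicit hypotheses we prove that all unstable eigenvalues are real and that they are counted by a compact self-adjoint operator on the membrane. For a ball the hypotheses can be dropped, and the condition of R\"atz and R\"oger is necessary and sufficient for all diffusion constants. On every other shape we find admissible parameters with oscillatory instabilities. The ball is thus the only cell in which unstable modes never oscillate.
\end{abstract}

\maketitle

\section{Introduction}
A cell polarizes when signaling molecules that were evenly spread over its membrane begin to accumulate in one region. Small GTPases are a standard example. They switch between an active and an inactive form on the membrane, and the inactive form can also move through the cytosol. Whether a uniform distribution persists depends on the kinetics, on the diffusion constants and on the shape of the cell. The aim of this paper is to describe this dependence exactly at the linearized level.

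Let $B\subset\R^3$ be a bounded domain with smooth connected boundary $\Gamma$ and outer unit normal $\nu$. In the model of R\"atz and R\"oger \cite{RR12,RR14} the cytosolic concentration $V$ and the active and inactive membrane concentrations $u,v$ solve
\begin{align}
 \pd_tV&=D\Delta V &&\text{in }B,\label{eq:V}\\
 \pd_tu&=\SL u+\gamma f(u,v)&&\text{on }\Gamma,\\
 \pd_tv&=d\SL v+\gamma\big(-f(u,v)+q(u,v,V)\big)&&\text{on }\Gamma,\\
 -D\pd_\nu V&=\gamma q(u,v,V)&&\text{on }\Gamma.\label{eq:flux}
\end{align}
The constants $D,d,\gamma$ are positive, $f$ is the net activation rate and $q$ the net attachment rate. The total mass $\int_BV+\int_\Gamma(u+v)$ is conserved.

The main result of \cite{RR14}, Theorem 2.2 there, concerns the unit ball. It gives a sufficient condition for the instability of a homogeneous state and shows that for $d=1$ the condition is necessary. The proof uses a separation ansatz with real growth rates. Other shapes are treated in \cite{RR14} only for the non-local limit $D=\infty$, which was later justified in \cite{HR18}. For finite $D$ a general shape causes a new difficulty: surface diffusion and transport through the bulk act on the membrane by operators that do not commute, so that there is no dispersion relation.

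In Section \ref{sec:stab} we replace the dispersion relation by a compact self-adjoint operator $K$, built from the Laplace--Beltrami and the Dirichlet-to-Neumann operator. Theorem \ref{thm:main} states that the unstable eigenvalues are real and that there are as many of them as $K$ has eigenvalues greater than one. This holds without further restriction on a ball. On an arbitrary domain it holds throughout the Turing-type regime, called Case 1 in \cite{RR14}. In the remaining Case 2 it holds for a range of $d$ that contains $(0,1]$, provided that the usual condition for stability against constant perturbations remains valid when it is tested with harmonic functions. In Section \ref{sec:osc} we show that this proviso cannot be omitted for any domain other than a ball, since purely imaginary and non-real unstable eigenvalues then occur (Theorem \ref{thm:osc}). Section \ref{sec:disc} describes what is left open.

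Later stability analyses of related models have mostly used separation of variables, see \cite{MCV15,MS20,Bo21,VS24} for balls and \cite{PNW19} for oscillations in a disk with two bulk species. A system of two bulk species with boundary interaction is studied in \cite{MS18}. For large mass-conserving networks, \cite{WLF26} gives mode-wise criteria that are exact for stationary and approximate for oscillatory onset. Pulses in general planar domains with finite $D$ are constructed in \cite{Wa26}. We are not aware of an earlier exact stability criterion for \eqref{eq:V}--\eqref{eq:flux} with $D<\infty$ on a non-spherical domain.

Several of our tools are classical. Comparing a non-self-adjoint linearization with a self-adjoint operator goes back to Bates and Fife \cite{BF90}. For a mass-conserving system in a single domain, a reality and counting theorem of this kind is proved in \cite{LMS}. The sign of an indefinite form on eigenvectors is the Krein signature, see \cite{KP13}. The comparison of interior and boundary norms of harmonic functions is due to Fichera and Payne, see \cite{Pa70,BFG09}, and balls are singled out by Serrin's theorem \cite{Se71}.

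\section{Stability Analysis for General Cell Shapes}\label{sec:stab}
We fix a constant stationary state of \eqref{eq:V}--\eqref{eq:flux} and write $f_u,f_v,q_u,q_v,q_V$ for the partial derivatives of $f,q$ in this state. As in \cite{RR14} we assume
\begin{gather}
 f_v>0,\qquad q_v<0,\qquad q_V>0,\qquad q_v\le q_u,\label{eq:signs}\\
 0<\frac{|B|}{|\Gamma|}(f_uq_v-f_vq_u)+q_V(f_v-f_u).\label{eq:hom}
\end{gather}
Inequality \eqref{eq:hom} expresses the stability of the well-mixed system. For the unit ball it is the condition of \cite[Proposition 2.1]{RR14}. We call parameters with \eqref{eq:signs}, \eqref{eq:hom} \emph{admissible} and set
\begin{gather*}
 c:=\gamma q_V,\qquad k:=-\gamma q_v,\qquad \beta:=\gamma(f_v-f_u),\\
 w:=\gamma\Big(f_u-f_v\frac{q_u}{q_v}\Big),\qquad m:=\gamma f_v\Big(1-\frac{q_u}{q_v}\Big),\qquad \rho:=\gamma f_v\Big(1-d\frac{q_u}{q_v}\Big).
\end{gather*}
Then $c,k>0$ and $m=\beta+w\ge0$, and \eqref{eq:hom} becomes
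\begin{equation}\label{eq:hom2}
 kw|B|<\beta c|\Gamma|.
\end{equation}
Since $w\ge-\beta$, this forces $\beta>0$. Case 1 of \cite{RR14}, that is $f_uq_v-f_vq_u\ge0$, corresponds to $w\le0$, and Case 2 to $w>0$. Moreover, $\rho>0$ is equivalent to $dq_u>q_v$.

Let $L:=-\SL$, with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\dots$ and orthonormal eigenfunctions $e_i$. For a perturbation $(u,v,V)$ we use the variables
\[
 \varphi:=\frac{u}{\gamma f_v},\qquad \psi:=v+\frac{q_u}{q_v}u,\qquad j:=cV|_\Gamma-k\psi .
\]
We have $u+v=\psi+m\varphi$ and $u+dv=d\psi+\rho\varphi$, and the linearized system reads
\begin{equation}\label{eq:lin}
\begin{aligned}
 \pd_t\varphi&=\psi-(L-w)\varphi,&\qquad \pd_t(\psi+m\varphi)&=-L(d\psi+\rho\varphi)+j,\\
 \pd_tV&=D\Delta V,& -D\pd_\nu V&=j.
\end{aligned}
\end{equation}
We write this as $\pd_tx=Ax$ for $x=(\varphi,\psi,V)$ in the complex space $\cX=L^2(\Gamma)^2\times L^2(B)$. In the variables $(u,v,V)$ the operator $-A$ belongs to a closed sectorial form on $H^1(\Gamma)^2\times H^1(B)$, because by the trace inequality all coupling terms are of lower order. Hence $A$ has compact resolvent and generates an analytic semigroup. Its generalized eigenvectors are smooth by elliptic regularity. The mass
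\[
 M(x):=\int_BV+\int_\Gamma(\psi+m\varphi)
\]
is conserved, so all generalized eigenvectors for nonzero eigenvalues lie in the invariant subspace $\cX_0:=\ker M$. We call the state \emph{stable} if $e^{tA}$ decays exponentially on $\cX_0$, and \emph{unstable} if $A$ has an eigenvalue with positive real part. The number of such eigenvalues, with algebraic multiplicity, is denoted by $\cN$.

Norms and scalar products are those of $L^2(\Gamma)$ unless they carry the index $B$. We write $\Pi h=h_\Gamma$ for the mean value of $h$ over $\Gamma$, $h^\perp=\Pi^\perp h=h-h_\Gamma$, and $L^2_0=\ker\Pi$. The number of negative eigenvalues of a self-adjoint operator is denoted by $n_-$.

For $\Re\omega\ge0$ and $h\in L^2(\Gamma)$ let $V$ solve $\omega V=D\Delta V$ with $D\pd_\nu V+cV=h$, and put $Z(\omega)h:=h-cV|_\Gamma$. The bounded operator $Z(\omega)$ is holomorphic near the closed right half-plane. For $\omega\ge0$ it is self-adjoint, and Green's formula and the resolvent identity give
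\begin{equation}\label{eq:Z}
 \ip{Zh}{h}=\|Zh\|^2+c\omega\|V\|_B^2+cD\|\nabla V\|_B^2,\qquad \ip{Z'h}{h}=c\|V\|_B^2 .
\end{equation}
If $\Lambda$ is the Dirichlet-to-Neumann operator of $B$, then $Z_0:=Z(0)=D\Lambda(c+D\Lambda)^{-1}$. This operator annihilates constants and is positive definite on $L^2_0$. The central object of the paper is
\begin{equation}\label{eq:K}
 K:=wL^{-1}-\rho X^{-1}\quad\text{on }L^2_0,\qquad X:=dL+kZ_0 .
\end{equation}
It is compact and self-adjoint. We write $K<1$ if all its eigenvalues are less than one. The number of eigenvalues greater than one is $n_-(1-K)$.

By \eqref{eq:lin}, an eigenvector $x$ for an eigenvalue $\omega$ with $\Re\omega\ge0$ is determined by $\varphi$, and the eigenvalue problem is equivalent to
\begin{equation}\label{eq:ev}
 \psi=(\omega+L-w)\varphi,\qquad p(\omega,L)\varphi=j=-kZ(\omega)\psi,
\end{equation}
where
\[
 p(\omega,\mu):=(\omega+\mu-w)(\omega+d\mu)+m\omega+\rho\mu .
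\]
For such an eigenvector we abbreviate $\xi:=\Re\omega$, $s_i:=\mu_i-w$ and $a_i:=|\ip{\varphi}{e_i}|^2$. Green's formula yields
\begin{equation}\label{eq:green}
 \ip{j}{V}=-\omega\|V\|_B^2-D\|\nabla V\|_B^2 .
\end{equation}

Let us first consider $\omega=0$. Then \eqref{eq:ev} splits into its constant and its mean-free part. The constant solutions are the multiples of
\begin{equation}\label{eq:x0}
 x_0:=(1,-w,-kw/c),\qquad M(x_0)=\beta|\Gamma|-kw|B|/c .
\end{equation}
For $\varphi\in L^2_0$ and $\eta:=L\varphi$ the equations become $\psi=(1-wL^{-1})\eta$ and $X\psi+\rho\eta=0$, that is,
\begin{equation}\label{eq:stat}
 K\eta=\eta,\qquad \varphi=L^{-1}\eta,\qquad \psi=-\rho X^{-1}\eta .
\end{equation}
Since $M(x_0)>0$ by \eqref{eq:hom2}, we obtain
\begin{equation}\label{eq:zero}
 \dim(\ker A\cap\cX_0)=\dim\ker(1-K).
\end{equation}

\subsection{Stability with respect to harmonic perturbations}
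Our condition on the shape of the cell is
\begin{equation}\label{eq:H}
 kw\|h\|_B^2<\beta c\|h\|^2+kD\|\nabla h\|_B^2\quad\text{for all harmonic }h\in H^1(B),\ h\ne0.\tag{H}
\end{equation}
For $h=1$ this is \eqref{eq:hom2}. Let $\Theta$ be the torsion function, $-\Delta\Theta=1$ in $B$ and $\Theta=0$ on $\Gamma$, and let $C_B:=\max_\Gamma|\pd_\nu\Theta|$. For a ball $C_B=|B|/|\Gamma|$. For an ellipsoid with semi-axes $r_1\le r_2\le r_3$ the function $\Theta$ is quadratic and $C_B^{-1}=r_1(r_1^{-2}+r_2^{-2}+r_3^{-2})$.

\begin{proposition}\label{prop:H}
Let the parameters be admissible, and let $V\ne0$ be a smooth solution of $\omega V=D\Delta V$ on $\overline B$ with $\Re\omega\ge0$.
\begin{enumerate}
\item We have $\|V\|_B^2\le C_B\|V\|^2$.
\item If \eqref{eq:H} holds, then its inequality also holds for $h=V$.
\item If $kwC_B<\beta c$, then \eqref{eq:H} holds for every $D>0$. This includes Case 1 on any domain, and all admissible parameters on a ball.
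\item On any domain \eqref{eq:H} holds for all sufficiently large $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Delta|V|^2\ge0$ and $\Theta\ge0$, we have
\[
 \int_B|V|^2=-\int_\Gamma|V|^2\pd_\nu\Theta-\int_B\Theta\,\Delta|V|^2\le C_B\|V\|^2 .
\]
This proves (1). By density the same bound holds for harmonic $h\in H^1(B)$, which gives (3).

By (3) we may assume $w>0$ in (2) and (4). The functions $(|V|^2+\epsilon)^{1/2}$, $\epsilon>0$, are subharmonic. Therefore $|V|\le h$, where $h$ is the harmonic extension of the trace of $|V|$. We obtain $\|V\|_B\le\|h\|_B$ and $\|V\|=\|h\|$, and Dirichlet's principle gives $\|\nabla h\|_B\le\|\nabla|V|\|_B\le\|\nabla V\|_B$. This proves (2).

For (4) choose $\epsilon>0$ with $(1+\epsilon)kw|B|<\beta c|\Gamma|$. Poincar\'e's inequality for $h-h_\Gamma$ gives $\|h\|_B^2\le(1+\epsilon)\frac{|B|}{|\Gamma|}\|h\|^2+C_\epsilon\|\nabla h\|_B^2$. Hence \eqref{eq:H} holds for $D>wC_\epsilon$.
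\end{proof}

\subsection{Exclusion of oscillatory modes}
With $R:=\rho L-m(L-w)$ we introduce the Hermitian form
\[
 [x,\tilde x]:=\frac ck\ip{V}{\tilde V}_B+\ip{\psi}{\tilde\psi}-\ip{R\varphi}{\tilde\varphi},
\]
which in general is indefinite. The $\psi$-component of $Ax$ is $-(dL+m)\psi-R\varphi+j$. For smooth $x,\tilde x$ in the domain of $A$ we therefore find
\begin{equation}\label{eq:sym}
\begin{split}
 -[Ax,\tilde x]={}&\frac{cD}{k}\ip{\nabla V}{\nabla\tilde V}_B+\frac1k\ip{j}{\tilde\jmath}+\ip{(dL+m)\psi}{\tilde\psi}\\
 &+\ip{R\varphi}{\tilde\psi}+\ip{R\psi}{\tilde\varphi}-\ip{R(L-w)\varphi}{\tilde\varphi}.
\end{split}
\end{equation}
The right-hand side is Hermitian, so $[Ax,\tilde x]=[x,A\tilde x]$.

\begin{lemma}\label{lem:krein}
If $[x,x]\ne0$ for all eigenvectors $x$ of an eigenvalue $\omega$, then $\omega$ is real and semisimple.
\end{lemma}
\begin{proof}
The number $\omega[x,x]=[Ax,x]$ is real, hence so is $\omega$. If an eigenvector had the form $x=(A-\omega)y$, then $[x,x]=[y,(A-\omega)x]=0$.
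\end{proof}

The next proposition contains the main estimate.

\begin{proposition}\label{prop:sign}
Let the parameters be admissible, and let $x$ be an eigenvector for an eigenvalue $\omega$ with $\Re\omega\ge0$.
\begin{enumerate}
\item If $w>0$, $\rho>0$ and \eqref{eq:H} holds, then $[x,x]<0$.
\item If $\rho\le0$, $w<\mu_1$ and $\omega\ne0$, then $[x,x]>0$.
\item Let $\rho>0$. If $w\le0$, then $\omega=0$. If $w>0$ and $\omega$ is real, then $\omega<w$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $R_i:=\rho\mu_i-ms_i$ be the eigenvalues of $R$. Inserting $\psi=(\omega+L-w)\varphi$ in \eqref{eq:sym} we obtain
\[
 -\omega[x,x]=\frac{cD}k\|\nabla V\|_B^2+\frac1k\|j\|^2+\sum_iE_ia_i,
\]
where
\[
 E_i:=(d\mu_i+m)|\omega+s_i|^2+R_i(2\xi+s_i)=d\mu_i|\omega+s_i|^2+m|\omega|^2+\rho\mu_i(2\xi+s_i).
\]
We multiply by $\sigma:=\max\{1,m/\rho\}$ and subtract $w[x,x]$. Since $\|\psi\|^2=\sum_i|\omega+s_i|^2a_i$ and $w=m-\beta$, this gives
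\begin{equation}\label{eq:key}
 -(\sigma\omega+w)[x,x]=\sum_iQ_ia_i+\beta\|\psi\|^2+\frac\sigma k\big(cD\|\nabla V\|_B^2+\|j\|^2\big)-\frac{cw}k\|V\|_B^2
\end{equation}
with $Q_i:=\sigma E_i+wR_i-m|\omega+s_i|^2$. From $s_i=\mu_i-w$ we compute
\[
 wR_i-m|\omega+s_i|^2=w\rho\mu_i-m|\omega|^2+2mw\xi-m\mu_i(2\xi+s_i).
\]
As $\sigma\rho=\max\{\rho,m\}$, it follows that
\[
 Q_i=\sigma d\mu_i|\omega+s_i|^2+(\sigma-1)m|\omega|^2+2mw\xi+(\sigma\rho-m)\mu_i(2\xi+\mu_i)+w\mu_i\min\{\rho,m\}.
\]
Every term here is nonnegative. Furthermore, $\Re\ip{j}{V}\le0$ by \eqref{eq:green}, so that $k^2\|\psi\|^2=\|cV-j\|^2\ge c^2\|V\|^2$. The right-hand side of \eqref{eq:key} is therefore real and at least
\[
 \sum_iQ_ia_i+\frac c{k^2}\Big(\beta c\|V\|^2+kD\|\nabla V\|_B^2-kw\|V\|_B^2\Big).
\]
If $V\ne0$, this is positive by Proposition \ref{prop:H}(2). If $V=0$, then $j=0$ and $\psi=0$. Hence $\omega=-s_i$ for some $i$ with $a_i>0$. For this index $Q_i>0$, since either $\mu_i>0$ or $\xi=w>0$. Taking real parts in \eqref{eq:key} we conclude that $[x,x]<0$.

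(2) Here $R_i\le0$ for all $i\ge1$, and $R_0=mw$. If $w\le0$, then $[x,x]\ge\|\psi\|^2$. This is positive, because $\omega+L-w$ is injective. Now let $w>0$. Since $\omega\ne0$ we have $M(x)=0$. The Cauchy--Schwarz inequality and \eqref{eq:hom2} then imply
\[
 \frac ck\|V\|_B^2\ge\frac{c|\Gamma|^2}{k|B|}|\psi_\Gamma+m\varphi_\Gamma|^2\ge\frac w\beta|\Gamma|\,|\psi_\Gamma+m\varphi_\Gamma|^2 .
\]
Using $m=\beta+w$ and $\psi_\Gamma=(\omega-w)\varphi_\Gamma$ we get
\[
 \frac w\beta|\psi_\Gamma+m\varphi_\Gamma|^2+|\psi_\Gamma|^2-mw|\varphi_\Gamma|^2=\frac m\beta|\psi_\Gamma+w\varphi_\Gamma|^2=\frac m\beta|\omega\varphi_\Gamma|^2 .
\]
Thus $[x,x]\ge\|\psi^\perp\|^2+\frac m\beta|\Gamma|\,|\omega\varphi_\Gamma|^2$. As $w<\mu_1$, this vanishes only for $\varphi=0$.

(3) Suppose that $w\le0$ and $\omega\neq0$, or that $\omega\ge w>0$. In both cases \eqref{eq:ev} gives
\[
 \Re\ip{j}{\psi}=\sum_i\Big((\xi+d\mu_i)|\omega+s_i|^2+m(|\omega|^2+\xi s_i)+\rho\mu_i(\xi+s_i)\Big)a_i\ge0 .
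\]
On the other hand, $k\Re\ip{j}{\psi}=-c\xi\|V\|_B^2-cD\|\nabla V\|_B^2-\|j\|^2$ by \eqref{eq:green}. Hence $j=0$ and $\nabla V=0$. From $\omega V=D\Delta V$ we get $V=0$, and then $\psi=0$. This is only possible if $\omega=w>0$ and $\varphi$ is a nonzero constant. But then $j=mw\varphi\ne0$, a contradiction.
\end{proof}

\subsection{Instability conditions}
It remains to count real eigenvalues. We begin with Case 2 and $\rho>0$.

\begin{lemma}\label{lem:T}
Assume \eqref{eq:signs} and $w,m,\rho>0$. For $0\le\omega\le w$ define
\begin{gather*}
 \alpha(\omega):=\rho(w-\omega)+m\omega>0,\qquad S(\omega):=\omega+dL+\rho+kZ(\omega),\\
 T(\omega):=\omega+L-w+\alpha(\omega)S(\omega)^{-1}.
\end{gather*}
Then $x\mapsto\varphi$ is an isomorphism from $\ker(A-\omega)$ onto $\ker T(\omega)$, and on this kernel
\begin{equation}\label{eq:cross}
 \alpha(\omega)\ip{T'(\omega)\varphi}{\varphi}=-[x,x].
\end{equation}
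Moreover, $T(w)$ is positive definite and $n_-(T(0))=n_-(1-K)$.
\end{lemma}
\begin{proof}
By \eqref{eq:Z} we have $S\ge\rho$. Since $p(\omega,\mu)=(\omega+\mu-w)(\omega+d\mu+\rho)+\alpha(\omega)$, the second equation in \eqref{eq:ev} reads $S\psi+\alpha\varphi=0$. This is equivalent to $T\varphi=0$. Next,
\[
 T'=1+(m-\rho)S^{-1}-\alpha S^{-1}(1+kZ')S^{-1}.
\]
With $S^{-1}\varphi=-\psi/\alpha$ and \eqref{eq:Z} for $h=k\psi$ we find
\[
 \alpha\ip{T'\varphi}{\varphi}=\alpha\|\varphi\|^2-(m-\rho)\ip{\psi}{\varphi}-\|\psi\|^2-\frac ck\|V\|_B^2 .
\]
Now \eqref{eq:cross} follows from $\alpha-(m-\rho)(\omega+L-w)=R$.

The operator $T(w)=L+mwS(w)^{-1}$ is positive definite. The operator $T(0)$ vanishes on constants and equals $L-w(1+\rho X^{-1})^{-1}$ on $L^2_0$. By Lemma \ref{lem:BS} it has as many negative eigenvalues as $w^{-1}(1+\rho X^{-1})-L^{-1}=w^{-1}(1-K)$.
\end{proof}

\begin{theorem}\label{thm:main}
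Assume \eqref{eq:signs}, \eqref{eq:hom} and one of the following conditions:
\begin{enumerate}
\item[(i)] $B$ is a ball;
\item[(ii)] $dq_u>q_v$ and \eqref{eq:H} holds;
\item[(iii)] $dq_u\le q_v$ and $w<\mu_1$.
\end{enumerate}
Then every eigenvalue of $A$ with nonnegative real part is real, the positive eigenvalues are semisimple, and
\begin{equation}\label{eq:count}
 \cN=n_-(1-K).
\end{equation}
The state is stable if and only if $K<1$. It is unstable if and only if $K$ has an eigenvalue greater than one.
\end{theorem}
\begin{proof}
The last two statements follow from the preceding ones and \eqref{eq:zero}, because the decay of an analytic semigroup is determined by the spectrum of its generator. We prove the preceding statements separately under each condition.

\smallskip\noindent\emph{Condition (ii).} Here $\rho>0$. If $w\le0$, then $K\le0$, and Proposition \ref{prop:sign}(3) gives all claims. Let $w>0$. By Proposition \ref{prop:sign}(1),(3) and Lemma \ref{lem:krein}, the eigenvalues with $\Re\omega\ge0$ are semisimple and lie in $[0,w)$. By Proposition \ref{prop:sign}(1) and \eqref{eq:cross}, the derivative $T'(\omega)$ is positive definite on $\ker T(\omega)$ for every $\omega\in[0,w)$. Lemma \ref{lem:flow}(2) and Lemma \ref{lem:T} now give
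\[
 \cN=\sum_{0<\omega<w}\dim\ker T(\omega)=n_-(T(0))=n_-(1-K).
\]

\smallskip\noindent\emph{Condition (iii).} Here $\rho\le0$. Reality and semisimplicity follow from Proposition \ref{prop:sign}(2) and Lemma \ref{lem:krein}. To count, we eliminate the mean values. For $\omega>0$ the solution of $\omega V=D\Delta V$, $-D\pd_\nu V=j$ can be expanded in the orthonormal Neumann eigenfunctions $\chi_i$ of $-\Delta$ in $B$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. This gives
\[
 -V|_\Gamma=\frac{|\Gamma|}{|B|\omega}\Pi j+N(\omega)j,\qquad \ip{N(\omega)j}{j}=\sum_{i\ge1}\frac{|\ip{j}{\chi_i}|^2}{\omega+D\lambda_i}.
\]
The bounded operator $N(\omega)\ge0$ is nonincreasing and norm continuous on $[0,\infty)$, and $\Pi^\perp N(0)=(D\Lambda)^{-1}$ on $L^2_0$. Taking mean values in \eqref{eq:ev} we find $j_\Gamma=\omega(\omega+\beta)\varphi_\Gamma$, and hence
\[
 k\psi_\Gamma=\frac{k(\omega-w)}{\omega(\omega+\beta)}j_\Gamma=\Big(\frac{km}{\beta(\omega+\beta)}-\frac{kw}{\beta\omega}\Big)j_\Gamma .
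\]
Together with $k\psi=cV-j$ this yields $k\psi^\perp=-Y(\omega)j$, where
\[
 Y(\omega):=1+cN(\omega)+\Big(\frac\epsilon\omega+\frac{km}{\beta(\omega+\beta)}\Big)\Pi,\qquad \epsilon:=\frac{c|\Gamma|}{|B|}-\frac{kw}\beta>0 .
\]
The mean-free part of \eqref{eq:ev} then becomes $\widetilde T(\omega)\psi^\perp=0$, with
\[
 \widetilde T(\omega):=\omega+dL+m+R(\omega+L-w)^{-1}+k\Pi^\perp Y(\omega)^{-1}\quad\text{on }L^2_0 .
\]
Conversely, each $\psi^\perp\in\ker\widetilde T(\omega)$ determines $j$, $\varphi^\perp$ and $\varphi_\Gamma$ by the formulas above, and thereby a solution of \eqref{eq:ev}. Thus $\dim\ker(A-\omega)=\dim\ker\widetilde T(\omega)$.

On $L^2_0$ we have $R\le0$ and $L-w>0$. Also $Y\ge1$ is nonincreasing. Hence $\widetilde T(\omega)-\omega$ is nondecreasing, and the eigenvalues of $\widetilde T(\omega)$ increase strictly and continuously to $+\infty$. As $\omega\downarrow0$, the entry of $Y$ on the constants tends to infinity while the other blocks converge. By the Schur complement formula, $\Pi^\perp Y^{-1}$ converges in norm on $L^2_0$ to $(1+c(D\Lambda)^{-1})^{-1}=Z_0$. It follows that
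\[
 \cN=n_-\big(X+\rho L(L-w)^{-1}\big).
\]
For $\rho=0$ both sides of \eqref{eq:count} vanish. For $\rho<0$, Lemma \ref{lem:BS} shows that $\cN$ is the number of negative eigenvalues of $|\rho|^{-1}(1-wL^{-1})-X^{-1}=|\rho|^{-1}(1-K)$.

\smallskip\noindent\emph{Condition (i).} Let $e$ be a normalized spherical harmonic of degree $l$, with $Le=\mu e$. For $\Re\omega\ge0$ let $V$ solve $\omega V=D\Delta V$ with $V|_\Gamma=e$. By symmetry $D\pd_\nu V=\kappa e$, where $\kappa(\omega)=\omega\|V\|_B^2+D\|\nabla V\|_B^2$. Therefore $Z(\omega)e=z(\omega)e$ with $z=\kappa/(c+\kappa)$, and $\Re z\ge0$. On harmonics of degree $l$, problem \eqref{eq:ev} reduces to
\[
 g_l(\omega):=p(\omega,\mu)+k(\omega+\mu-w)z(\omega)=0 .
\]
For a holomorphic function $g$ that is real on the real axis, put $g^\sharp(\omega):=\Im g(\omega)/\Im\omega$ if $\omega\notin\R$, and $g^\sharp(\omega):=g'(\omega)$ if $\omega\in\R$. Proposition \ref{prop:H}(1) gives $\kappa^\sharp=\|V\|_B^2\le|B|/|\Gamma|$, so that
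\[
 0\le z^\sharp=\frac{c\kappa^\sharp}{|c+\kappa|^2}\le\frac{|B|}{c|\Gamma|}.
\]
By \eqref{eq:hom2} we conclude that
\[
 g_l^\sharp=2\xi+(d+1)\mu+\beta+k\Re z+k(\xi+\mu-w)z^\sharp\ge\beta-\frac{k\max\{w,0\}|B|}{c|\Gamma|}>0 .
\]
Thus $g_l$ has no non-real zero with $\Re\omega\ge0$. It has exactly one positive zero, which is simple, if $g_l(0)<0$, and none otherwise. Solving $(\omega-A)x=y$ in degree $l$ by the same elimination expresses $x$ through holomorphic functions and $1/g_l$. The resolvent therefore has a simple pole at a positive zero, and the eigenvalue is semisimple. Finally, $g_0(0)=0$, and for $l\ge1$ we have $g_l(0)=\mu\ip{Xe}{e}\,(1-\ip{Ke}{e})$. Since $K$ is diagonal in the spherical harmonics, \eqref{eq:count} follows.
\end{proof}

For the unit ball we can write the criterion in the original coefficients.

\begin{corollary}\label{cor:ball}
Let $B$ be the unit ball, assume \eqref{eq:signs} and \eqref{eq:hom}, and let $d,D>0$ be arbitrary. The state is unstable if and only if, for some $l\ge1$ and $\mu=l(l+1)$,
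\begin{equation}\label{eq:RR}
 (\gamma q_V+Dl)\big(d\mu^2+\gamma\mu(f_v-df_u)\big)-Dl\gamma q_v\mu+Dl\gamma^2(f_uq_v-f_vq_u)<0 .
\end{equation}
Each such $l$ contributes one positive eigenvalue of multiplicity $2l+1$, and there are no other eigenvalues with positive real part. If $df_u\le f_v$, the state is unstable if and only if \eqref{eq:RR} holds for $l=1$.
\end{corollary}
\begin{proof}
We have $\kappa(0)=Dl$ and $b:=\rho-dw=\gamma(f_v-df_u)$. The left-hand side of \eqref{eq:RR} therefore equals $(c+Dl)g_l(0)$, and the first two claims follow from the proof under (i). Dividing by $Dl$ turns \eqref{eq:RR} into $(d\mu+b)\big(\mu+c(l+1)/D\big)+k\mu<kw$. For $b\ge0$ the left-hand side increases with $l$.
\end{proof}

Inequality \eqref{eq:RR} is the condition of \cite[Theorem 2.2]{RR14}. For general shapes we obtain a sharp threshold in the cytosolic diffusion constant.

\begin{corollary}\label{cor:D}
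Assume \eqref{eq:signs}, \eqref{eq:hom}, $w>0$, $dq_u>q_v$ and $kwC_B<\beta c$. Then $\cN$ is nondecreasing in $D$. There is $D_c\in[0,\infty]$ such that the state is stable for $D<D_c$ and unstable for $D>D_c$. The value $D_c$ is finite if and only if
\begin{equation}\label{eq:Dinf}
 d\mu_1^2+\gamma\mu_1(f_v-df_u-q_v)+\gamma^2(f_uq_v-f_vq_u)<0 .
\end{equation}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:H}(3), Theorem \ref{thm:main} applies for every $D$. On $L^2_0$ the operator $Z_0$ increases strictly with $D$ and tends to the identity in norm. Since $\rho>0$, the operator $K$ increases strictly to $wL^{-1}-\rho(dL+k)^{-1}$, and so its positive eigenvalues increase strictly. The limit has an eigenvalue greater than one if and only if $(\mu_i-w)(d\mu_i+k)+\rho\mu_i<0$ for some $i\ge1$. This convex quadratic expression is negative at $\mu=0$. It therefore suffices to test $i=1$, which gives \eqref{eq:Dinf}.
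\end{proof}

\begin{remark}\label{rem:cover}
(1) In Case 1 either (ii) or (iii) always holds. Here Theorem \ref{thm:main} applies to all domains and all $d,D>0$.

\smallskip\noindent(2) We have $\rho=dm+(1-d)\gamma f_v$. In Case 2 the inequality $dq_u>q_v$ thus holds for all $d\le1$. More precisely, it holds for all $d$ if $q_u\ge0$, and for $d<q_v/q_u$ if $q_u<0$.

\smallskip\noindent(3) If $dq_u\le q_v$ and $w\ge\mu_1$, then $K\ge wL^{-1}$ has an eigenvalue of size at least one. Hence, under \eqref{eq:H}, the inequality $K<1$ implies stability for every $d>0$.

\smallskip\noindent(4) Inequality \eqref{eq:Dinf} is the Case 2 condition for the non-local system in \cite[Proposition 3.1]{RR14}.
\end{remark}

\section{Oscillatory Instabilities of Non-spherical Cells}\label{sec:osc}
On a ball \eqref{eq:H} is equivalent to \eqref{eq:hom}. We now show that on every other domain the conclusions of Theorem \ref{thm:main} fail for some admissible parameters. We use Serrin's theorem \cite{Se71}: if the torsion function of a smooth bounded domain has constant normal derivative on the boundary, then the domain is a ball.

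\begin{theorem}\label{thm:osc}
Suppose that $B$ is not a ball. Let $d,\gamma>0$, $q_v<0$ and $f_v>\max\{0,f_u,df_u\}$ be given. Then each of the following occurs for some $q_u,q_V,D$ that satisfy \eqref{eq:signs}, \eqref{eq:hom}, $w>0$ and $dq_u>q_v$:
\begin{enumerate}
\item $A$ has more than $n_-(1-K)$ positive eigenvalues, counted with multiplicity;
\item $A$ has a pair of nonzero purely imaginary eigenvalues;
\item $A$ has a non-real eigenvalue with positive real part.
\end{enumerate}
\end{theorem}
\begin{proof}
The numbers $k$, $\beta$ and $b=\gamma(f_v-df_u)$ are fixed and positive. By varying $q_u$ and $q_V$ we can prescribe any $w>0$ and $c>0$. Then $m=\beta+w$ and $\rho=b+dw$ are positive, so \eqref{eq:signs} and $dq_u>q_v$ hold. We fix $\delta>0$ and always take $D=\delta c$. With this choice $Z_0=\delta\Lambda(1+\delta\Lambda)^{-1}$ and $X$ depend neither on $w$ nor on $c$, and $K$ does not depend on $c$.

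\smallskip\noindent\emph{Step 1: a stationary perturbation with nonzero mass.} We write
\[
 1-K=(1+bX^{-1})-w(L^{-1}-dX^{-1}).
\]
The first bracket is bounded and positive definite. The second is compact, nonnegative and injective, because $X-dL=kZ_0$ is positive definite on $L^2_0$. By the spectral theorem the equation $K\eta=\eta$ has nontrivial solutions exactly for a sequence of values $0<w_1\le w_2\le\dots\to\infty$ of $w$. The corresponding real solutions $\eta_i$ span a dense subspace of $L^2_0$, and
\begin{equation}\label{eq:nw}
 n_-(1-K)=\#\{i:\ w_i<w\}.
\end{equation}
For $w=w_i$ let $x_i=(\varphi,\psi,V)\in\ker A$ be given by \eqref{eq:stat} with $\eta=\eta_i$. Then $V$ is harmonic and $cV|_\Gamma=k(1+\delta\Lambda)^{-1}\psi$. The functions $\varphi$, $\psi$ and $V|_\Gamma$ have mean zero. With $\zeta:=-\pd_\nu\Theta-|B|/|\Gamma|\in L^2_0$, Green's formula gives
\[
 M(x_i)=\int_BV=\ip{V}{\zeta}=-\frac{k\rho}{c}\ip{\eta_i}{X^{-1}(1+\delta\Lambda)^{-1}\zeta}.
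\]
By Serrin's theorem $\zeta\ne0$, and hence $X^{-1}(1+\delta\Lambda)^{-1}\zeta\ne0$. Since the $\eta_i$ span a dense subspace, there is an index $i$ such that $M(x_i)\ne0$ for all $c>0$. We fix this index and put $n:=\#\{l:\ w_l<w_i\}$.

\smallskip\noindent\emph{Step 2: an additional unstable eigenvalue.} Let $w=w_i$ and $c=c_1:=kw_i|B|/(\beta|\Gamma|)$. These values give equality in \eqref{eq:hom2}, which is permitted in Lemma \ref{lem:T}. The vector $x_0$ from \eqref{eq:x0} satisfies $[x,x_0]=-wM(x)$ for all smooth $x$, and now $M(x_0)=0$. For $\tau\in\R$ it follows that
\[
 [x_i+\tau x_0,x_i+\tau x_0]=[x_i,x_i]-2\tau wM(x_i).
\]
This is positive for a suitable $\tau$. By \eqref{eq:cross}, $T'(0)$ then has a negative direction in $\ker T(0)$. Lemma \ref{lem:flow}(3), Lemma \ref{lem:T} and \eqref{eq:nw} provide $\omega_0\in(0,w_i)$ with $n_-(T(\omega_0))\ge n+1$.

We keep $c=c_1$ and lower $w$ slightly. By continuity we still have $\omega_0<w$ and $n_-(T(\omega_0))\ge n+1$. Now \eqref{eq:hom2} holds, $n_-(1-K)=n$, and $1$ is not an eigenvalue of $K$. By Lemma \ref{lem:flow}(1), $A$ has at least $n+1$ eigenvalues in $(\omega_0,w)$. This proves (1).

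\smallskip\noindent\emph{Step 3: continuation in $c$.} We keep this $w$ and let $c$ range over $[c_1,\infty)$. The parameters remain admissible and $K$ does not change. By \eqref{eq:zero}, zero is never an eigenvalue of $A|_{\cX_0}$. For large $c$ we have $kwC_B<\beta c$, and Theorem \ref{thm:main} gives $\cN(c)=n$. On the other hand $\cN(c_1)>n$.

The sectorial forms defining $-A$ have a fixed domain and depend analytically on $c$, and $\cX_0$ is independent of $c$. The eigenvalues of $A|_{\cX_0}$ in $\{\Re\omega\ge-1\}$ are therefore bounded locally uniformly in $c$, and every finite system of them varies continuously and keeps its total multiplicity \cite[Chapter VII, \S\S1,\,4]{Ka}. In particular, the set $\{c\ge c_1:\ \cN(c)>n\}$ is relatively open, nonempty and bounded. Its supremum $c_*$ satisfies $c_*>c_1$ and $\cN(c_*)\le n$.

Let $c$ tend to $c_*$ within this set. At most $n$ of the unstable eigenvalues can converge to points of the open right half-plane. Along a subsequence, one of them therefore converges to an eigenvalue of $A|_{\cX_0}$ on the imaginary axis. This limit is not zero. Since $A$ is real, we obtain (2) for $c=c_*$. The approximating eigenvalues are eventually non-real, which gives (3).
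\end{proof}

Combining the two theorems we arrive at a characterization of the ball.

\begin{corollary}\label{cor:rigid}
Fix $d>0$. The domain $B$ is a ball if and only if, for all admissible kinetics and all $D>0$, every eigenvalue of $A$ with positive real part is real.
\end{corollary}

\begin{remark}
If the index $i=1$ can be chosen in Step 1, then $n=0$. Step 2 then produces an unstable state with $K<1$. The state has no unstable eigenvalue for $c\ge c_*$, and it becomes unstable through a pair of imaginary eigenvalues.
\end{remark}

\section{Discussion}\label{sec:disc}
The operator $K=wL^{-1}-\rho(dL+kZ_0)^{-1}$ displays the two mechanisms found in \cite{RR14}. In Case 1 only the second term can be positive. This requires $\rho<0$, hence $d>1$, and faster cytosolic diffusion then acts against the instability. In Case 2 with $\rho>0$ the first term drives the instability, and faster cytosolic diffusion weakens the damping by the second term. In the setting of Theorem \ref{thm:main} the shape of the cell affects the number of unstable modes only through $L$ and $\Lambda$.

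Oscillations are caused by a different effect. On a ball the mean value of a harmonic function over the cytosol equals its mean value over the membrane. On any other domain a stationary perturbation with zero mean on the membrane can carry mass in the cytosol. It then interacts with the homogeneous mode. The proof of Theorem \ref{thm:osc} uses this interaction near the boundary of the region \eqref{eq:hom}. No second cytosolic species is needed, and the lateral diffusion constants may be equal.

Our results concern the linearization, and we do not claim the existence of periodic solutions of the nonlinear system. For non-spherical cells two parameter regions are not classified. The first is $dq_u>q_v$ with \eqref{eq:H} violated. There Lemma \ref{lem:T} and Lemma \ref{lem:flow}(1) still give $\cN\ge n_-(1-K)$, and Theorem \ref{thm:osc} shows that the inequality can be strict. The second is $dq_u\le q_v$ with $w\ge\mu_1$, which requires $d\ge q_v/q_u>1$. We do not know whether \eqref{eq:count} holds there under \eqref{eq:H}.

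\appendix
\section{Counting eigenvalues}
We record two standard facts. The second is a form of the Birman--Schwinger principle.

\begin{lemma}\label{lem:flow}
Let $T_0$ be self-adjoint and bounded below, with compact resolvent. Let $T(\omega)=T_0+C(\omega)$, where $C(\omega)$ is bounded, self-adjoint and analytic near $[\omega_0,\omega_1]$, and let $T(\omega_1)$ be positive definite.
\begin{enumerate}
\item We have $\sum_{\omega_0<\omega<\omega_1}\dim\ker T(\omega)\ge n_-(T(\omega_0))$.
\item Equality holds if $T'(\omega)$ is positive definite on $\ker T(\omega)$ for all $\omega\in[\omega_0,\omega_1)$.
\item If $\ip{T'(\omega_0)\varphi}{\varphi}<0$ for some $\varphi\in\ker T(\omega_0)$, then $n_-(T(\omega))>n_-(T(\omega_0))$ for all $\omega>\omega_0$ close to $\omega_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Rellich's theorem \cite[Chapter VII, \S3]{Ka} the eigenvalues of $T(\omega)$, with multiplicity, form analytic branches with analytic orthonormal eigenvectors. The derivatives of the branches that vanish at $\omega$ are the eigenvalues of the form $\ip{T'(\omega)\,\cdot}{\cdot}$ on $\ker T(\omega)$. Every branch that is negative at $\omega_0$ has a zero in $(\omega_0,\omega_1)$, which gives (1). In (2) every zero is crossed upwards. A branch thus has exactly one zero in $(\omega_0,\omega_1)$ if it starts at a negative value, and none otherwise. In (3) some branch starts at zero with negative slope, while the negative branches stay negative near $\omega_0$.
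\end{proof}

\begin{lemma}\label{lem:BS}
Let $A_1,A_2$ be self-adjoint with positive lower bounds. If $A_1^{-1}$ is compact and $A_2$ is bounded, then $n_-(A_1-A_2)=n_-(A_2^{-1}-A_1^{-1})$.
\end{lemma}
\begin{proof}
With the compact operator $C=A_2^{1/2}A_1^{-1/2}$, the two numbers are $n_-(1-C^*C)$ and $n_-(1-CC^*)$. The operators $C^*C$ and $CC^*$ have the same nonzero eigenvalues, with multiplicity.
\end{proof}

\end{document}
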